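\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\PM}{\#\mathrm{PM}}
\newcommand{\AP}{\le_{\mathrm{AP}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Zeros of Holant problems: a short proof via the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guo, Liao, Lu and Zhang on approximating Holant problems whose non-negative signature satisfies a generalised second-order recurrence.
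The idea is to move the zeros of the local polynomial out of the unit disc, by taking either an eigenbasis of a $2\times2$ matrix or the bisector of an angle.
This replaces the original case analysis, and it allows the Taylor series of the logarithm of the partition function to be summed directly.
The equivalence of the exceptional parity signatures with perfect matchings is proved by one reduction in each direction, for all arities at once.
The only algorithm used as a black box is that of Jerrum and Sinclair for the ferromagnetic Ising model.
\end{abstract}

\maketitle

\section{Introduction}

Holant problems \cite{CLX11}, which grew out of Valiant's holographic algorithms \cite{Val08}, count subgraphs weighted by local constraints.
For symmetric Boolean constraints, the complexity of exact counting is completely known \cite{CGW16}.
Much less is known about approximation.
One of the broadest results is due to Guo, Liao, Lu and Zhang \cite{GLLZ21}, and the purpose of this paper is to give it a simple proof.

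A \emph{signature} of arity $d$ is a real sequence $f=[f_0,\dots,f_d]$, and its \emph{reversal} is $[f_d,\dots,f_0]$.
The problem $\Holant(f)$ takes a $d$-regular graph $G=(V,E)$ and asks for
\[
  Z(G;f):=\sum_{S\subseteq E}\ \prod_{i\in V}f_{\deg_S(i)},
\]
where $\deg_S(i)$ is the degree of $i$ in $(V,S)$.
As in \cite{GLLZ21}, loops and parallel edges are allowed, and a loop adds two to the degree.
We write $V=\{1,\dots,n\}$ and $m=\abs{E}$.
An FPTAS computes $Z(G;f)$ within a factor $e^{\pm\eps}$ in time polynomial in $n$ and $1/\eps$.
An FPRAS is randomised and does so with probability at least $3/4$.\footnote{The signature is fixed, and we allow arithmetic with real constants that depend only on it. If its entries are algebraic, then these constants can be taken algebraic, and all running times are polynomial in the bit model.}

The signature $f$ satisfies a \emph{generalised second-order recurrence} if, for some real $(a,b,c)\neq(0,0,0)$,
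\begin{equation}\label{eq:rec}
  af_k+bf_{k+1}+cf_{k+2}=0\qquad(0\le k\le d-2).
\end{equation}
Matchings, edge covers, weighted even subgraphs and all signatures of arity three are examples.

\begin{theorem}[\cite{GLLZ21}]\label{thm:main}
Let $f$ be a non-negative signature of arity $d\ge3$ that satisfies \eqref{eq:rec}.
Then $\Holant(f)$ has an FPTAS or an FPRAS, unless $f$ or its reversal is a non-zero multiple of one of the following signatures of arity $d$:
\begin{itemize}
\item $[0,\lambda\sin\frac{\pi}{d},\lambda^2\sin\frac{2\pi}{d},\dots,\lambda^{d-1}\sin\frac{(d-1)\pi}{d},0]$ with $\lambda>0$;
\item $[0,1,0,\lambda,0,\lambda^2,\dots]$ with $0\le\lambda<1$.
\end{itemize}
In the second case, $\Holant(f)$ is equivalent under approximation-preserving reductions to counting perfect matchings in general graphs.
\end{theorem}

We call the first family the \emph{sine signatures}; the theorem asserts nothing about them.
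We denote the signature in the second item by $h^\lambda$, and we also use this notation for $\lambda=1$.

Later work has produced other algorithms for parts of this class.
Chen, Liu and Vigoda \cite{CLV24} derive rapid mixing from zero-freeness.
Log-concave signatures with $f_0>0$ are treated by Chen and Gu \cite{CG24} and by He, Li, Qiu and Zhang \cite{HLQZ25}, but log-concavity already fails for $[1,2,1,2]$.
We know of no proof of the whole of Theorem~\ref{thm:main} other than the original one.
A recent preprint of OpenAI \cite{OAI26}, simplified by Liu and Meng \cite{LM26}, gives an FPRAS for perfect matchings, and hence for the second exceptional family.
We do not use it.

\subsection{Our techniques}

The overall plan is that of \cite{GLLZ21}: change basis so that the \emph{local polynomial}
\[
  P_f(z):=\sum_{k=0}^d\binom dk f_kz^k
\]
avoids a suitable region, deduce that a global polynomial has no zeros, and interpolate.
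The Ising model and perfect matchings account for the signatures where this fails, apart from the sine signatures and one exactly solvable case.
We simplify the proof in three places.

\begin{itemize}
\item \emph{The choice of basis.}
The original proof constructs a transformation by hand in each of many cases, according to the signs of several parameters.
We observe that the homogenisation of $P_f$ is either a signed sum of two powers of real linear forms or a product of real linear forms.
In the first case an eigenbasis works as soon as a certain trace is non-zero.
In the second case an angle bisector works unless $f_0=f_d=0$.
The exceptions are read off from these two conditions.

\item \emph{The region.}
We use the unit disc where \cite{GLLZ21} uses a half-plane.
The global polynomial then has no zeros in a disc of radius greater than one.
So we need no Asano contraction, no estimate for products of half-planes, and no polynomial map from a disc into a strip.
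Inclusion--exclusion replaces the machinery for counting induced subgraphs.

\item \emph{The reductions.}
Five reduction lemmas, some depending on the parity of $d$, become two.
One identity splits vertices for every $\lambda$, and one gadget damps edges for every $d$.
\end{itemize}

The tools in Sections~\ref{sec:zeros}--\ref{sec:holo} are known, and we prove them in full so that no work is hidden in a citation.
The zero-free disc is a case of a theorem of Wagner \cite[Corollary~3.3(b)]{Wag09}, whose method was combined with interpolation by Bencs, Csikv\'ari and Regts \cite{BCR21}.
Interpolation in a disc is also applied to tensors by Wong, Bravyi, Gosset and Liu \cite{WBGL26}.
The algorithm is Barvinok's \cite{Bar16}, made polynomial by Patel and Regts \cite{PR17}.
We obtain its coefficients from the inclusion--exclusion form of the cluster expansion; see \cite{Dob96,HPR20}.
Our contribution is the classification in Section~\ref{sec:rec} and the shorter reductions in Section~\ref{sec:exc}.

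\section{Wagner's method on zeros of Holant problems}\label{sec:zeros}

Let $s_k$ be the $k$th elementary symmetric polynomial.
The $d$th \emph{polar form} of $p(z)=\sum_{k=0}^dp_kz^k$ is
\[
  \widehat p(r_1,\dots,r_d):=\sum_{k=0}^d p_k\,\frac{s_k(r_1,\dots,r_d)}{\binom dk}.
\]
It is the only symmetric multi-affine polynomial in $d$ variables with $\widehat p(z,\dots,z)=p(z)$.
We need the Grace--Szeg\H{o}--Walsh theorem for a disc, and we recall its classical proof by Laguerre's polar derivative (see \cite[Chapter~3]{RS02}).

\begin{proposition}\label{prop:grace}
Let $D=\{z\in\mathbb C:\abs z\le\rho\}$ with $\rho>0$, let $p$ have degree at most $d$, and let $r_1,\dots,r_d\in D$.
Then $\widehat p(r_1,\dots,r_d)=p(\zeta)$ for some $\zeta\in D$.
\end{proposition}

\begin{proof}
After subtracting a constant from $p$, it suffices to show that $\widehat p(r_1,\dots,r_d)\ne0$ if $p$ has no zero in $D$.
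We use induction on $d$, the case $d=0$ being trivial.
Write $p(z)=p_0\prod_{j=1}^d(1+\alpha_jz)$ with $\abs{\alpha_j}<1/\rho$.
For $z\in D$,
\[
  q(z):=\widehat p(z,\dots,z,r_d)=p(z)+\frac{r_d-z}{d}\,p'(z)=p(z)\cdot\frac1d\sum_{j=1}^d\frac{1+\alpha_jr_d}{1+\alpha_jz}.
\]
The map $\alpha\mapsto(1+\alpha r_d)/(1+\alpha z)$ is constant or M\"obius, and has no zero or pole in the disc $\abs\alpha<1/\rho$.
The image of this disc is therefore convex and misses $0$, so $q(z)\neq0$.
The $(d-1)$th polar form of $q$ is $\widehat p(\,\cdot\,,r_d)$, and induction applies.
\end{proof}

Let $g$ be a signature of arity $d$ with $g_0=1$.
For a $d$-regular graph $G$, put
\[
  \operatorname{wt}(S):=\prod_{i\in V}g_{\deg_S(i)},\qquad P_G(t):=\sum_{S\subseteq E}\operatorname{wt}(S)\,t^{\abs S}.
\]
Thus $P_G(0)=1$ and $P_G(1)=Z(G;g)$.

\begin{lemma}\label{lem:zeros}
If $P_g(z)=\prod_{j=1}^d(1+r_jz)$ with all $\abs{r_j}\le\rho$, where $\rho>0$, then $P_G(t)\ne0$ for $\abs t<\rho^{-2}$.
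\end{lemma}

\begin{proof}
We have $g_k=s_k(r_1,\dots,r_d)/\binom dk$.
So the linear functional $L$ that sends $z^k$ to $g_k$ for $0\le k\le d$ is $p\mapsto\widehat p(r_1,\dots,r_d)$.
Fix $t$ and let
\[
  Q(z_1,\dots,z_n):=\prod_{ij\in E}(1+tz_iz_j)=\sum_{S\subseteq E}t^{\abs S}\prod_{i\in V}z_i^{\deg_S(i)}.
\]
Then $P_G(t)=L_1\cdots L_nQ$, where $L_i$ is $L$ acting on the variable $z_i$.
Apply Proposition~\ref{prop:grace} to the univariate polynomial $L_2\cdots L_nQ$.
It replaces $L_1$ by a substitution $z_1=\zeta_1$ with $\abs{\zeta_1}\le\rho$, and this substitution commutes with $L_2,\dots,L_n$.
Repeating for each vertex gives $P_G(t)=\prod_{ij\in E}(1+t\zeta_i\zeta_j)$ with all $\abs{\zeta_i}\le\rho$.
No factor vanishes.
\end{proof}

\section{Barvinok's algorithm}\label{sec:alg}

We keep the notation of the previous section, and write $\log P_G(t)=\sum_{k\ge1}c_kt^k$ as a formal power series.

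\begin{lemma}\label{lem:coeff}
For fixed $g$, the numbers $c_1,\dots,c_K$ can be computed in time $n^{O(1)}2^{O(K)}$.
\end{lemma}

\begin{proof}
For $A\subseteq E$, let
\[
  P_A(t):=\sum_{S\subseteq A}\operatorname{wt}(S)\,t^{\abs S},\qquad W_A(t):=\sum_{B\subseteq A}(-1)^{\abs{A\setminus B}}\log P_B(t).
\]
Give each edge its own variable $t_e$, and consider the series $\log\sum_{S\subseteq E}\operatorname{wt}(S)\prod_{e\in S}t_e$.
By inclusion--exclusion, $W_A$ is the sum of its terms whose set of variables is exactly $\{t_e:e\in A\}$, with every $t_e$ then set to $t$.
Hence $\log P_G=\sum_AW_A$, and $t^{\abs A}$ divides $W_A$.

Suppose that $A$ is the union of two non-empty vertex-disjoint sets $A_1$ and $A_2$.
Since $g_0=1$, we have $\operatorname{wt}(S)=\operatorname{wt}(S\cap A_1)\operatorname{wt}(S\cap A_2)$ for $S\subseteq A$.
So the multivariate polynomial restricted to $A$ factorises, no term of its logarithm involves both parts, and $W_A=0$.

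Thus only connected sets of at most $K$ edges contribute to $c_1,\dots,c_K$.
A connected set of $k$ edges is the edge set of a walk of length $2k$, as one sees by doubling its edges and taking an Euler tour.
There are at most $nd^{2k}$ such walks, so we can list these sets and discard repetitions.
For each of them, we compute $W_A$ modulo $t^{K+1}$ from its definition in time $2^{O(K)}$.
\end{proof}

\begin{theorem}\label{thm:disc}
If $g$ is a real signature and $P_g(z)\neq0$ for all $\abs z\le1$, then $\Holant(g)$ has an FPTAS.
\end{theorem}

\begin{proof}
Since $g_0=P_g(0)\ne0$, we may scale so that $g_0=1$.
Then Lemma~\ref{lem:zeros} applies with some $\rho<1$ that depends only on $g$.
So $P_G(t)=\prod_{j=1}^m(1-\omega_jt)$ with $\abs{\omega_j}\le\rho^2$, and $\abs{c_k}=\frac1k\abs{\sum_j\omega_j^k}\le m\rho^{2k}$.
Consequently $Z(G;g)=\exp(\sum_{k\ge1}c_k)$, and truncating the sum after $K=O(\log(m/\eps))$ terms changes it by at most $\eps$.
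Lemma~\ref{lem:coeff} computes these terms in polynomial time.
\end{proof}

\section{Holographic transformations}\label{sec:holo}

Associate with $f$ the binary form
\[
  F(w):=\sum_{k=0}^d\binom dk f_kx^{d-k}y^k,\qquad w=(x,y).
\]
We write $\ip uw=u_0x+u_1y$ for $u=(u_0,u_1)$, without conjugation even when $w$ is complex.
A \emph{stable basis} for $f$ is an orthonormal basis $e_0,e_1$ of $\R^2$ such that
\[
  F(e_0+ze_1)\neq0\qquad\text{for all complex $z$ with }\abs z\le1.
\]
The next statement uses the orthogonal invariance of Holant problems \cite{Val08,CLX11}.

\begin{corollary}\label{cor:basis}
If $f$ has a stable basis, then $\Holant(f)$ has an FPTAS.
\end{corollary}

\begin{proof}
Let $T$ be the symmetric $d$-linear form with $T(w,\dots,w)=F(w)$.
For an orthonormal basis $e_0,e_1$, let $g_k$ be the value of $T$ on $d-k$ copies of $e_0$ and $k$ copies of $e_1$.
Then $P_g(z)=F(e_0+ze_1)$, and the standard basis gives $g=f$.
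The number $Z(G;g)$ is obtained by placing $T$ at each vertex and feeding $e_0\otimes e_0+e_1\otimes e_1$ into the two ends of each edge.
This tensor is the same for every orthonormal basis, so $Z(G;g)=Z(G;f)$.
Now take a stable basis and apply Theorem~\ref{thm:disc}.
\end{proof}

Reversing $f$ also preserves $Z(G;f)$, since it amounts to complementing $S$.

Call $f$ an \emph{Ising signature} if $F=\ip uw^d+\ip vw^d$ for some $u,v\in\R^2$ with $\norm u=\norm v>0$ and $\ip uv\ge0$.

\begin{lemma}\label{lem:ising}
If $f$ is an Ising signature, then $\Holant(f)$ has an FPRAS.
\end{lemma}

\begin{proof}
We have $f_k=u_0^{d-k}u_1^k+v_0^{d-k}v_1^k$.
Choose one of the two summands at each vertex and then sum over $S$.
Each edge contributes the inner product of the vectors chosen at its ends, so
\[
  Z(G;f)=\norm u^{2m}\sum_{U\subseteq V}\kappa^{\abs{E(U,V\setminus U)}},\qquad\kappa:=\frac{\ip uv}{\norm u^2}\in[0,1].
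\]
If $\kappa=0$, the sum is $2$ to the number of components of $G$.
If $0<\kappa\le1$, it is the partition function of the zero-field ferromagnetic Ising model, which has an FPRAS on all graphs by the theorem of Jerrum and Sinclair \cite{JS93}.
(Their theorem allows arbitrary non-negative pair interactions, and so covers parallel edges.)
\end{proof}

\section{Second-order recurrences}\label{sec:rec}

In this section $f$ is non-negative, not identically zero, of arity $d\ge3$, and satisfies \eqref{eq:rec}.
We start from the standard normal forms.
Comparing coefficients shows that \eqref{eq:rec} is the equation
\[
  (a\,\partial_x^2+b\,\partial_x\partial_y+c\,\partial_y^2)\,F=0.
\]
Factorise the operator.
If $b^2\neq4ac$, the equation becomes $\partial_X\partial_YF=0$ in suitable linear coordinates $X,Y$, which are real if $b^2>4ac$ and complex conjugate if $b^2<4ac$.
Then $F$ is a linear combination of $X^d$ and $Y^d$.
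If $b^2=4ac$, it becomes $\partial_Y^2F=0$ in real coordinates, and $X^{d-1}$ divides $F$.
After rescaling the coordinates, and using that $F$ is real, we obtain
\begin{align}
  F&=\pm\ip uw^d\pm\ip vw^d &&\text{if }b^2>4ac,\label{eq:hyp}\\
  F&=\ip uw^{d-1}\ip vw &&\text{if }b^2=4ac,\label{eq:par}\\
  F&=\gamma(x+\phi y)^d+\overline\gamma(x+\overline\phi y)^d &&\text{if }b^2<4ac.\label{eq:ell}
\end{align}
Here $u,v\in\R^2$, $\gamma\ne0$ and $\operatorname{Im}\phi>0$.
In \eqref{eq:hyp} the two signs are unrelated, and $u,v$ are linearly independent unless one of them is zero.

\subsection{\texorpdfstring{$b^2-4ac>0$}{Positive discriminant}}

\begin{lemma}\label{lem:trace}
If \eqref{eq:hyp} holds with $\norm u\neq\norm v$, then $f$ has a stable basis.
\end{lemma}

\begin{proof}
Say $\norm u>\norm v$.
The real symmetric matrix $uu^{\mathsf T}-vv^{\mathsf T}$ has positive trace, so its eigenvalues $\mu_0\ge\mu_1$ satisfy $\mu_0>\abs{\mu_1}$.
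Let $e_0,e_1$ be corresponding orthonormal eigenvectors.
For $w=e_0+ze_1$ with $\abs z\le1$,
\[
  \abs{\ip uw}^2-\abs{\ip vw}^2=\overline w^{\mathsf T}(uu^{\mathsf T}-vv^{\mathsf T})\,w=\mu_0+\mu_1\abs z^2>0.
\]
So the two terms of $F(w)$ cannot cancel.
\end{proof}

\begin{lemma}\label{lem:equal}
If \eqref{eq:hyp} holds with $\norm u=\norm v$, then $f$ or its reversal is either an Ising signature or a positive multiple of $h^\lambda$ with $0<\lambda\le1$.
\end{lemma}

\begin{proof}
The vectors $u,v$ are independent, and $\tau:=u_0^2-v_0^2=v_1^2-u_1^2$.
By exchanging $u$ and $v$, assume $\tau\ge0$.

Suppose $\tau=0$.
Independence forces $u_0u_1\ne0$ and $v=\pm(u_0,-u_1)$, so $f_k=u_0^{d-k}u_1^k(\pm1\pm(-1)^k)$.
Hence $f$ is supported on the indices of one parity, and $f_{k+2}=\lambda f_k$ for some $\lambda>0$.
By reversing $f$, assume $\lambda\le1$.
If the support is odd, $f$ is a positive multiple of $h^\lambda$.
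If it is even, $F$ is a positive multiple of $(x+\sqrt\lambda\,y)^d+(x-\sqrt\lambda\,y)^d$, and $f$ is an Ising signature because $1-\lambda\ge0$.

Suppose $\tau>0$.
Negating $u$ or $v$ affects only the signs in \eqref{eq:hyp}, so we may assume that
\[
  u_0>\abs{v_0}\qquad\text{and}\qquad v_1>\abs{u_1}.
\]
Then $f_0\ge0$ forces the first sign to be $+$, and $f_d\ge0$ forces the second to be $+$.
With $p=u_0u_1$ and $q=v_0v_1$, we have
\[
  f_1=u_0^{d-2}p+v_0^{d-2}q,\qquad f_{d-1}=u_1^{d-2}p+v_1^{d-2}q.
\]
If $p+q<0$, then either $p<0$ and $\abs p\ge\abs q$, which gives $f_1<0$, or $q<0$ and $\abs q\ge\abs p$, which gives $f_{d-1}<0$.
Hence $p+q\ge0$, and
\[
  (u_0v_1+u_1v_0)\,\ip uv=\norm v^2p+\norm u^2q=\norm u^2(p+q)\ge0.
\]
Since $u_0v_1+u_1v_0>0$, we get $\ip uv\ge0$, so $f$ is an Ising signature.
\end{proof}

\subsection{\texorpdfstring{$b^2-4ac\le0$}{Non-positive discriminant}}

\begin{lemma}\label{lem:bisector}
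If $b^2\le4ac$ and $f_0+f_d>0$, then $f$ has a stable basis.
\end{lemma}

\begin{proof}
The form $F$ is a product of real linear forms.
This is clear for \eqref{eq:par}.
For \eqref{eq:ell}, any zero of $F(1,z)$ satisfies $\abs{1+\phi z}=\abs{1+\overline\phi z}$, and so is real.

As $F>0$ on the open first quadrant, we can write $F=\prod_{j=1}^d\ip{r_j}{w}$ with non-zero vectors $r_j$ in the closed first quadrant.
The product of their first coordinates is $f_0$, and that of their second coordinates is $f_d$.
So one of the two axes contains no $r_j$, and the $r_j$ lie in a sector of angle less than $\pi/2$.
Let $e_0$ be the unit vector bisecting this sector, and let $e_1$ be a unit vector orthogonal to it.
Then $\ip{r_j}{e_0}>\abs{\ip{r_j}{e_1}}$ for all $j$, so no factor of $F(e_0+ze_1)$ vanishes for $\abs z\le1$.
\end{proof}

\section{Exceptional cases}\label{sec:exc}

We first identify the signatures that Lemma~\ref{lem:bisector} leaves out.

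\begin{lemma}\label{lem:ends}
Under the assumptions of Section~\ref{sec:rec}, if $b^2\le4ac$ and $f_0=f_d=0$, then $f$ or its reversal is a positive multiple of $h^0$ or of a sine signature.
\end{lemma}

\begin{proof}
In case \eqref{eq:par}, $xy$ divides $F$, so $F$ is a multiple of $x^{d-1}y$ or of $xy^{d-1}$.
These correspond to $h^0$ and its reversal.

In case \eqref{eq:ell}, write $\phi=\lambda e^{\mathrm i\theta}$ with $\lambda>0$ and $0<\theta<\pi$.
Then $f_k=2\operatorname{Re}(\gamma\phi^k)$, and $f_0=0$ gives $f_k=C\lambda^k\sin k\theta$.
Here $C>0$ because $f_1\ge0$ and $f\neq0$.
If $d\theta>\pi$, the least $k$ with $k\theta>\pi$ has $k\le d$ and $k\theta<2\pi$, so $f_k<0$.
Hence $d\theta\le\pi$, and $f_d=0$ gives $\theta=\pi/d$.
\end{proof}

We now relate $h^\lambda$ to the problem $\PM$ of counting perfect matchings, writing $\AP$ for approximation-preserving reducibility \cite{DGGJ04}.
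Fix $0\le\lambda<1$ and $d\ge3$.
For all $k\ge0$, put $h_k=\lambda^{(k-1)/2}$ if $k$ is odd and $h_k=0$ if $k$ is even, with $0^0=1$.
For a graph with arbitrary degrees, let
\[
  Z_\lambda(G):=\sum_{S\subseteq E}\ \prod_{i\in V}h_{\deg_S(i)}.
\]
This equals $Z(G;h^\lambda)$ when $G$ is $d$-regular, and $Z_0(G)$ is the number of perfect matchings of $G$.

Divide the half-edges at a vertex between two new vertices, and join these by a path of length two.
Exactly one edge of the path must be chosen, and
\[
  h_{k+1}h_l+h_kh_{l+1}=h_{k+l}\qquad(k,l\ge0).
\]
So this \emph{splitting} preserves $Z_\lambda$.
By repeated splitting we may assume, when computing $Z_\lambda$ or $Z_0$, that the maximum degree is at most three.

The first reduction uses Fisher's triangle \cite{Fis66}, as does the one in \cite{GLLZ21}.

\begin{lemma}\label{lem:upper}
$\Holant(h^\lambda)\AP\PM$.
\end{lemma}

\begin{proof}
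For $\lambda=0$ there is nothing to prove, so let $\lambda>0$.
Split until all degrees are at most three.
A vertex of degree at most two then requires exactly one chosen edge.
Replace each of the $n_3$ vertices of degree three by a triangle, with one old half-edge at each corner.
Give the triangle edges weight $1/\lambda$ and all other edges weight $1$.
If $k$ corners are matched by old edges, the matchings of the remaining corners have total weight $0,\,1/\lambda,\,0,\,1$ for $k=0,1,2,3$, that is, $h_k/\lambda$.
So $Z_\lambda(G)$ is $\lambda^{n_3}$ times the total weight of the perfect matchings of the new graph.

Let this graph have $N$ vertices, and let $q=\lceil N/\eps\rceil$.
Replace each triangle edge by $\lceil q/\lambda\rceil$ parallel edges, and each other edge by $q$ parallel edges.
The number of perfect matchings, divided by $q^{N/2}$, is within a factor $(1+1/q)^{N/2}\le e^{\eps/2}$ of the total weight.
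One oracle call with accuracy $\eps/2$ completes the reduction.
(If a simple graph is wanted, subdivide every edge twice, which preserves the count.)
\end{proof}

The second reduction takes two ideas from \cite{GLLZ21}: long chains of gadgets suppress large subgraphs, and two copies of a graph can be used to pad degrees.
Here they are applied in a single step.

\begin{lemma}\label{lem:lower}
$\PM\AP\Holant(h^\lambda)$.
\end{lemma}

\begin{proof}
A \emph{link} consists of two vertices joined by $d-1$ parallel edges, each vertex having one further outer edge.
Since $h_kh_{k+1}=0$, a link has weight zero if exactly one outer edge is chosen.
If neither or both are chosen, its weight is respectively
\[
  A=\sum_{k\text{ odd}}\binom{d-1}{k}\lambda^{k-1}\qquad\text{or}\qquad B=\sum_{k\text{ even}}\binom{d-1}{k}\lambda^{k}.
\]
We have $B\ge1$, and Pascal's rule gives
\[
  A-B=(1-\lambda^2)\sum_{k\text{ odd}}\binom{d-2}{k}\lambda^{k-1}>0.
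\]
Inserting $\ell$ links in series into an edge thus multiplies all weights by $A^\ell$, and gives that edge weight $\theta:=(B/A)^\ell$ when it is chosen.

Let $G$ have $n$ vertices, maximum degree at most three, and $M$ perfect matchings.
Let $0<\eps\le1/4$.
Take two copies of $G$, and join the two copies of each vertex $i$ by $d-\deg(i)$ parallel edges.
Let $R$ be the set of these new edges.
The resulting graph $H$ is $d$-regular, with $2n$ vertices and $dn$ edges.
Insert $2\ell$ links into each edge of $R$ and $\ell$ links into each other edge, where $\ell=O(n+\log(1/\eps))$ is chosen so that $2^{dn}\theta\le\eps$.
This gives a $d$-regular graph $H'$ with, say, $J$ links, and
\[
  Y:=\frac{Z(H';h^\lambda)}{A^J\theta^n}=\sum_{S\subseteq E(H)}\theta^{\abs S+\abs{S\cap R}-n}\prod_{i\in V(H)}h_{\deg_S(i)}.
\]
A set $S$ with a non-zero term covers all $2n$ vertices, so $\abs S\ge n$.
The exponent of $\theta$ is therefore zero exactly when $S$ is a perfect matching that avoids $R$.
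There are $M^2$ such sets, and each contributes $1$.
Every other term is at most $\theta$, because $h_k\le1$.
Hence $M^2\le Y\le M^2+\eps$.

Use the oracle to estimate $Y$ within a factor $e^{\pm\eps}$.
The estimate is below $1/2$ exactly when $M=0$, in which case we output $0$.
Otherwise its square root is within a factor $e^{\pm\eps}$ of $M$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The zero signature is trivial, so let $f\ne0$.
Apply Lemmas~\ref{lem:trace} and~\ref{lem:equal} if $b^2>4ac$, and Lemmas~\ref{lem:bisector} and~\ref{lem:ends} otherwise.
Up to reversal and a positive factor, neither of which affects the problem, one of the following holds.
\begin{enumerate}
\item $f$ has a stable basis. Corollary~\ref{cor:basis} gives an FPTAS.
\item $f$ is an Ising signature. Lemma~\ref{lem:ising} gives an FPRAS.
\item $f=h^1=[0,1,0,1,\dots]$. Then $Z(G;f)$ counts the solutions of a linear system over $\mathbb F_2$, and Gaussian elimination computes it exactly.
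\item $f$ is a sine signature. This is the first exception.
\item $f=h^\lambda$ with $0\le\lambda<1$. This is the second exception, and Lemmas~\ref{lem:upper} and~\ref{lem:lower} show that it is equivalent to $\PM$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
As in the original proof, randomness is used only for Ising signatures.
An algorithm for the Ising model cannot be avoided: every $\kappa\in(0,1)$ in Lemma~\ref{lem:ising} arises from a signature $[1,0,\lambda,0,\lambda^2,\dots]$ with $0<\lambda<1$, so the zero-field ferromagnetic Ising model on $d$-regular graphs is a special case of Theorem~\ref{thm:main}.
\end{remark}

\end{document}
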